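# Derivative Interactions during Inflation: All Loops and Arbitrarily Many Time Derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give Lagrangian Feynman rules for the wavefunction of the universe that hold for any number of fields, loops and time derivatives. The sign function in the propagator is replaced by $\mathrm{sgn}(x)|x|^s$, and the final time slice is regulated in a similar way. At fixed spatial cutoff, every diagram has a finite limit when these regulators are removed, with no $\delta(0)$ vertices and no boundary counterterms. We prove that the sum of the diagrams solves a Schrödinger equation with a Hermitian Hamiltonian that is local in time and even in $\hbar$. In-in correlators are expectation values, in this state, of a composite operator on the boundary. For first-derivative interactions that operator is the field itself, and we find the Hamiltonian to all orders. For higher derivatives it need not commute with itself at equal times, so that no wavefunction of the original field need exist. We work out $\phi'^3$, $\phi''^3$ and $\phi''(\nabla\phi')^2$ as examples.

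## 1 Introduction

The statistics of primordial fluctuations record the interactions that were present during inflation. In the effective description of that period most interactions contain time derivatives [1], and some have several derivatives on one field [2]. Correlators can be computed from a Hamiltonian, with the in-in formalism [3], or from a Lagrangian, with the Schwinger–Keldysh path integral or the wavefunction of the universe (WFU). The Lagrangian rules are easier to write down. However, their derivatives act on the time-ordering functions, and in loops this produces undefined products of delta functions and step functions.

The agreement of the two sets of rules is known in flat space as Matthews' theorem [4], and the role of $\delta(0)$ terms was recognised early [5]. Bernard and Duncan [6] obtained the theorem to all orders for first-derivative theories with a Pauli–Villars regulator. Grosse-Knetter [7] extended it to higher derivatives by formal path-integral arguments in which $\delta(0)$ terms are discarded. These results concern scattering and involve no final time slice. The finite terms hidden in the undefined products have been studied in sigma models [8] and in Coulomb gauge [9]. For a particle in electric and magnetic potentials, the diagrams are known to solve the Schrödinger equation [10].

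In cosmology, Chen, Wang and Xianyu [11] checked the agreement to fourth order in the fields. Abolhasani and Goodhew [12] treated the WFU. They matched the $\phi'^3$ trispectrum and showed that the $\delta(0)$ vertices from the momentum integral cancel the one-loop contact divergences. They left open both higher loops and a general treatment of higher derivatives. Later work has clarified total derivatives and field redefinitions [13, 14]. Recent studies of wavefunction loops exclude time-derivative interactions [15], or return to the Hamiltonian to avoid the delta functions [16].

Here we settle both questions left open in [12], for a specific regulator. To our knowledge this is the first proof that Lagrangian diagrams of arbitrary derivative and loop order define a unitary evolution up to a sharp final time. No term is dropped by hand, and the vertices may be nonlocal in space, as they are once gravitational constraints have been solved.

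Several tools are borrowed. Analytic regularisation follows Speer [17], and our use of causal factorisation follows Epstein and Glaser [18]. Extracting a Hamiltonian from a causal Lagrangian series is an idea of the Bogoliubov school [19]. The main new steps are that the regulator has no poles at its physical value, and that scaling and time reflection then force unitarity.

## 2 Outline

Section 3 reviews the free theory. Section 4 states the prescription and the main theorem, and derives the Schrödinger equation. Section 5 compares the result with the in-in formalism. Section 6 gives explicit Hamiltonians. The two limits on which the argument rests are proved in Appendices A and B.

## 3 Free Fields and Propagators: A Review

We keep finitely many real modes $\phi^\alpha$, for example by using a box and a momentum cutoff. The Lagrangian is

$$
L=\tfrac12\phi'\cdot M\phi'-\tfrac12\phi\cdot\Omega^2\phi+\lambda V(\eta;\phi,\phi',\dots,\phi^{(m)}). \tag{3.1}
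$$

The matrices $M(\eta)>0$ and $\Omega^2(\eta)$ are real, symmetric and smooth. A massless scalar has $M=a^2$ and $\Omega^2=-a^2\nabla^2$.

The interaction $V$ is a real polynomial whose coefficients are smooth and vanish before some time $\eta_i$. It may also be a power series in $\lambda$ of such polynomials, with $m$ growing with the order. The initial state $|0\rangle$ is a Gaussian vacuum, such as Bunch–Davies. All statements hold order by order in $\lambda$.

The free fields obey $[\hat\phi(\eta_1),\hat\phi(\eta_2)]=i\hbar\Delta(\eta_1,\eta_2)$, where $\Delta$ is a smooth real solution of the free equation in each argument. At equal times

$$
\Delta=0,\qquad \partial_2\Delta=-\partial_1\Delta=M^{-1},\qquad \partial_1\partial_2\Delta=0. \tag{3.2}
$$

The bulk-to-bulk propagator is

$$
G(\eta_1,\eta_2)=G_{\rm sm}(\eta_1,\eta_2)+\frac{i\hbar}{2}\,\mathrm{sgn}(\eta_1-\eta_2)\,\Delta(\eta_1,\eta_2). \tag{3.3}
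$$

Here $G_{\rm sm}$ is also a smooth solution in each argument. It carries all dependence on the vacuum and on the final time $\eta_0$.

We represent an operator $\hat F$ by its Weyl symbol $F$, a polynomial on the space of free solutions. Hermitian conjugation becomes complex conjugation. The operator product becomes $F\star F'=F\,e^{i\hbar P/2}F'$, where $P$ is the Poisson bidifferential operator. If $K$ is the bulk-to-boundary propagator and $\Psi_0$ the free wavefunction, Wick's theorem reads

$$
\langle q,\eta_0|\hat F|0\rangle=\Psi_0[q]\;\big(e^{\frac12G_{\rm sm}\cdot\,\delta^2/\delta\phi^2}F\big)(Kq). \tag{3.4}
$$

To verify this, take $F=e^{i\ell}$ with $\ell$ linear. Write $\hat\ell$ as a combination of $\hat\phi(\eta_0)$ and annihilation operators, and use the Baker–Campbell–Hausdorff formula. The result is $\Psi_0$ times the exponential of a linear and a quadratic form in $\ell$. The one- and two-point functions identify these forms with $Kq$ and $G_{\rm sm}$.

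## 4 Wavefunction of the Universe

### 4.1 The prescription

We define $\Psi[q,\eta_0]$ by the following steps.

1. Draw the usual diagrams, using only the vertices of the classical interaction $V$.
2. In (3.3), replace $\mathrm{sgn}(x)$ by $\sigma_s(x)=\mathrm{sgn}(x)|x|^s$. Time derivatives act on the whole propagator.
3. Multiply each vertex by $\chi_r(\eta)=\theta(\eta_0-\eta)(\eta_0-\eta)^r$.
4. Evaluate the integrals for large $\mathrm{Re}\,s$ and $\mathrm{Re}\,r$, where they converge. Continue analytically, taking first $s\to0^+$ and then $r\to0$.

> **Theorem.** For every Lagrangian (3.1), the following hold at all loop orders.
>
> **(i)** Each diagram has a finite limit. The limit does not depend on the units or the time coordinate used in steps 2 and 3.
>
> **(ii)** The wavefunction satisfies
> $$i\hbar\,\partial_{\eta_0}\Psi=(\hat H_0+\hat H_I)\Psi. \tag{4.1}$$
> At each order in $\lambda$, the Weyl symbol $H_I(q,p,\eta_0)$ is a real polynomial. It depends only on the coefficients of $L$ and finitely many of their derivatives at $\eta_0$. Its $\hbar^\ell$ term is a sum of connected $\ell$-loop graphs, and vanishes for odd $\ell$.
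>
> **(iii)** There is a symbol $R=q+O(\lambda)$, with the properties just listed for $H_I$, such that the interacting field $\Phi$ of the Lagrangian in-in rules obeys
> $$\langle0|\hat\Phi^{\alpha_1}(\eta_0)\cdots\hat\Phi^{\alpha_k}(\eta_0)|0\rangle=\langle\Psi|\hat R^{\alpha_1}\cdots\hat R^{\alpha_k}|\Psi\rangle. \tag{4.2}$$
>
> **(iv)** At $\hbar=0$, $R$ maps the trajectories of $H_0+H_I$ to the perturbative solutions of the full Euler–Lagrange equations. On these solutions the Ostrogradsky symplectic form is $dp\wedge dq$.
>
> **(v)** For scalar fields on a flat FLRW background with interactions local in space, the loop terms of $H_I$ and $R$ have integrands polynomial in the momenta. They therefore vanish in spatial dimensional regularisation.

### 4.2 Finiteness

Consider first the lines that carry the second term of (3.3). Those that start and end on the same vertex vanish for large $\mathrm{Re}\,s$. For distinct vertices $i$ and $j$, the Leibniz rule defines operators $P^{(c)}_{ij}$ by

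$$
\sum_{l,l'}\partial_i^l\partial_j^{l'}\big[\sigma_s(\eta_i-\eta_j)\Delta^{\alpha\beta}(\eta_i,\eta_j)\big]\frac{\partial}{\partial\phi_i^{\alpha(l)}}\frac{\partial}{\partial\phi_j^{\beta(l')}}
=\sum_{c\ge0}\sigma_s^{(c)}(\eta_i-\eta_j)\,P^{(c)}_{ij}. \tag{4.3}
$$

These operators commute and have smooth real coefficients. They satisfy $P^{(c)}_{ji}=(-1)^{c+1}P^{(c)}_{ij}$, and $P^{(0)}$ is the Poisson operator.

Set $X^{(c)}_{ij}=\frac{i\hbar}{2}P^{(c)}_{ij}$. By (3.4), summing over the $G_{\rm sm}$ lines gives $\Psi=\langle q,\eta_0|\hat S|0\rangle$, where

$$
S(\eta_0)=\sum_n\frac{(i\lambda/\hbar)^n}{n!}\int\prod_{i=1}^n d\eta_i\,\chi_r(\eta_i)\,
\exp\Big[\sum_{i<j}\sum_c\sigma_s^{(c)}(\eta_i-\eta_j)X^{(c)}_{ij}\Big]V_1\cdots V_n \tag{4.4}
$$

is evaluated on free solutions.

A monomial in the $X$'s is a graph $\Gamma$ with $E$ lines, each carrying a label $c$. We call a line a *contact line* if $c\ge1$, and write $C$ for the sum of the labels. All singular behaviour sits in the theory-independent factor

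$$
w_\Gamma(s)=\prod_{\text{lines}}\sigma_s^{(c)}(\eta_i-\eta_j).
$$

**Lemma 1.** *The distribution $w_\Gamma(s)$ continues meromorphically to $\mathrm{Re}\,s>0$ and has a limit $w_\Gamma$ as $s\to0^+$. The limit vanishes if the contact lines contain a cycle, where two parallel lines count as a cycle.*

**Lemma 2.** *The distribution $w_\Gamma\prod_i\chi_r(\eta_i)$ continues to $r=0$ without a pole. We call its value there $z_\Gamma$.*

The proofs are in the appendices. The last statement of Lemma 1 removes the terms that would otherwise be written as powers or derivatives of $\delta(0)$.

In any diagram, $z_\Gamma$ is integrated against a smooth function that vanishes before $\eta_i$, so the result is finite. A change of units or of time coordinate multiplies $\sigma_s$ by $h^s$ and $\chi_r$ by $\tilde h^r$, with $h$ and $\tilde h$ smooth and positive. These factors tend to one, their derivatives tend to zero, and there are no poles to compensate. This proves (i).

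Three further properties follow by continuation from large $s$ and $r$.

- **Scaling.** $w_\Gamma$ depends only on time differences, and $z_\Gamma$ only on the $\eta_i-\eta_0$. Both are homogeneous of degree $-C$.
- **Reflection.** $w_\Gamma(-\eta)=(-1)^{E+C}w_\Gamma(\eta)$.
- **Factorisation.** Suppose the vertices split into sets $I$ and $J$, with all times in $I$ later than all times in $J$. A line from $I$ to $J$ is then smooth, and tends to $1$ if $c=0$ and to $0$ otherwise. What remains is the product of the distributions for $I$ and for $J$.

### 4.3 Unitarity

We now treat the $X$'s as indeterminates. A *kernel* $A$ assigns to each finite set $N$ of vertices a power series $A_N$ in their $X$'s, whose coefficients are distributions in their times. Kernels have the associative product

$$
(A\circ B)_N=\sum_{I\sqcup J=N}A_IB_J\exp\sum_{i\in I,\,j\in J}X^{(0)}_{ij}. \tag{4.5}
$$

Its unit is $1$ on the empty set and zero otherwise. When kernels are integrated against vertices as in (4.4), $\circ$ becomes $\star$. Complex conjugation of the result corresponds, for real kernels, to

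$$
\bar A_N(X)=(-1)^{|N|}A_N(-X).
$$

Let $W$ be the limit of the exponential in (4.4), and let $Z$ be its limit with the factors $\chi_r$ included. Write $A^I$ for the kernel that equals $A$ on subsets of $I$ and vanishes otherwise. Where $I$ is later than $J$, factorisation gives

$$
W^{I\cup J}=W^I\circ W^J,\qquad \bar W^{I\cup J}=\bar W^J\circ\bar W^I, \tag{4.6}
$$

and similarly for $Z$.

We claim that $U=\bar W\circ W$ and $U'=W\circ\bar W$ both equal $1$. Take $|N|=n\geq1$, and assume that both vanish on all smaller nonempty sets. The $N$ component of the identity $W\circ U=U'\circ W$ then gives $U_N=U'_N$.

If the $n$ times are not all equal, they split into a later set $I$ and an earlier set $J$. Near such a point,

$$
U^N=\bar W^J\circ\bar W^I\circ W^I\circ W^J=1
$$

by the inductive assumption. Hence $U_N$ is supported where all times coincide. By scaling, its coefficient for a graph $\Gamma$ consists of derivatives of order exactly $C-n+1$ of the delta function in the $n-1$ time differences. It is zero if that order is negative.

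Let $\rho$ reverse all times and send $X^{(c)}\to(-1)^cX^{(c)}$. The parity of these delta-function derivatives gives

$$
\rho\,U_N=(-1)^{n-1}U_N. \tag{4.7}
$$

On the other hand, $\rho$ preserves the product (4.5). The reflection property gives $\rho W_I=(-1)^{|I|}\bar W_I$ and $\rho\bar W_I=(-1)^{|I|}W_I$. Therefore

$$
\rho\,U_N=(-1)^nU'_N=(-1)^nU_N. \tag{4.8}
$$

Equations (4.7) and (4.8) force $U_N=0$, which completes the induction.

Multiplying by $\prod_i\chi_r(\eta_i)$ preserves these identities, and Lemma 2 lets us set $r=0$. Thus

$$
\boxed{\;\bar Z\circ Z=Z\circ\bar Z=1,\qquad \hat S^\dagger\hat S=\hat S\hat S^\dagger=1.\;} \tag{4.9}
$$

### 4.4 The Hamiltonian

Define

$$
H_I=i\hbar\,(\partial_{\eta_0}S)\star S^{-1}.
$$

It is real by (4.9). The states $|q,\eta_0\rangle$ evolve with $H_0$, so $\Psi$ satisfies (4.1). Since $S=1$ before $\eta_i$, the operator $\hat S$ is the ordinary Dyson series of $\hat H_I$.

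It remains to show that $H_I$ is local in time. Its kernel is $i\hbar Y$, with $Y=\partial_{\eta_0}Z\circ\bar Z$. This vanishes if any time exceeds $\eta_0$.

Suppose instead that a nonempty set $J\subset N$ has times earlier than $\eta_0$, and let $I$ be the remaining vertices. Nearby we have $Z^N=Z^I\circ W^J$, and $W^J$ does not depend on $\eta_0$. Hence

$$
Y^N=\partial_{\eta_0}Z^I\circ W^J\circ\bar W^J\circ\bar Z^I=Y^I,
$$

which has no $N$ component. So $Y_N$ is supported at $\eta_1=\dots=\eta_n=\eta_0$. By scaling, its coefficient for $\Gamma$ acts as a real differential operator $D_\Gamma$ of order $C-n+1$ with constant coefficients.

Only connected graphs occur. To see this, set to zero all $X$'s between two complementary sets $I$ and $J$. Then $Z^N=Z^I\circ Z^J$ for all times, and the two factors commute. It follows that $Y^N=Y^I+Y^J$, which has no component involving both sets.

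Collecting the factors, with $\ell=E-n+1$ the number of loops,

$$
\boxed{\;H_I=\sum_{n\ge1}\frac{(-\lambda)^n}{n!}\sum_{\Gamma\ \rm connected}\frac{(i\hbar)^{\ell}}{2^{E}}\;D_\Gamma\Big[\prod_{\rm lines}P^{(c)}_{ij}\;V_1\cdots V_n\Big]_{\eta_i=\eta_0}.\;} \tag{4.10}
$$

The operators $D_\Gamma$, which include the symmetry factors, are the same for every theory. The free equation expresses every derivative of $\phi$ in (4.10) through $q=\phi$ and $p=M\phi'$. Together with (3.2), it expresses every derivative of $\Delta$ through $M$, $\Omega^2$ and their derivatives at $\eta_0$.

The terms with odd $\ell$ are imaginary. They must cancel, because $H_I$ is real. This proves (ii).

## 5 Comparison with the In-in Formalism

### 5.1 The field on the boundary

The Lagrangian in-in rules insert the field as an extra vertex $\bullet$ at time $\eta_0$, and close the contour at any later time. Split $W=W^\circ+W^\bullet$ according to whether this vertex is present. The interacting field $\Phi(\eta_0)$ has kernel

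$$
\bar W^\circ\circ W^\bullet .
$$

This is Bogoliubov's formula. As usual, factorisation makes Schwinger–Keldysh correlators at distinct times equal to ordered products of $\hat\Phi$ [18]. The part of $\bar W\circ W=1$ that contains $\bullet$ shows that $\hat\Phi$ is Hermitian.

By (4.6), vertices later than $\eta_0$ cancel between the two factors. So $\Phi$ does not depend on where the interaction is switched off.

Define $R=S\star\Phi\star S^{-1}$, so that (4.2) holds by unitarity. Its kernel is

$$
Z\circ\bar W^\circ\circ W^\bullet\circ\bar Z. \tag{5.1}
$$

This vanishes if any vertex is later than $\eta_0$. If a set $J$ of vertices is earlier than $\eta_0$, then by (4.6) it cancels within $Z\circ\bar W^\circ$ and also within $W^\bullet\circ\bar Z$. The kernel is therefore supported where all times equal $\eta_0$.

Any part of a graph not connected to $\bullet$ factors out as $Z\circ\bar W^\circ\circ W^\circ\circ\bar Z=1$. Hence $R$ has an expansion of the form (4.10), over connected graphs containing $\bullet$. It is real, so it is even in $\hbar$. This proves (iii).

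### 5.2 The classical limit

The same argument shows that $\Phi$ contains only connected graphs, so only trees survive at $\hbar=0$. In a tree, the time differences along the lines are independent variables, and each $\sigma_s$ simply becomes $\mathrm{sgn}$.

Let $\mathcal E$ be the Euler–Lagrange derivative of $V$. As in the standard tree theorem [20], the trees are the iterative solution of

$$
\phi_\pm(\eta)=\phi(\eta)-\frac\lambda2\int d\eta'\,\Delta(\eta,\eta')\big[\mathrm{sgn}(\eta-\eta')\,\mathcal E(\phi_\pm)+\mathcal E(\phi_\mp)\big](\eta'),
$$

with $\Phi=\phi_+$. The formal solution is unique and the equations are symmetric, so $\phi_+=\phi_-$. Therefore

$$
\Phi=\phi-\lambda\int^\eta d\eta'\,\Delta(\eta,\eta')\,\mathcal E(\Phi).
$$

By (3.2), this is the retarded solution of the full equation $(M\Phi')'+\Omega^2\Phi=\lambda\mathcal E(\Phi)$.

At $\hbar=0$, conjugation by $S$ is the Hamiltonian flow. Thus $\Phi(\eta)=R(q(\eta),p(\eta),\eta)$ along the trajectories of $H_0+H_I$.

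The Ostrogradsky two-form is conserved on solutions of the Euler–Lagrange equations, and $dp\wedge dq$ is conserved by the flow. They agree before $\eta_i$, so they agree at all times. This proves (iv). The tree part of (4.10) is thus a perturbatively reduced Hamiltonian in the sense of [21], already written in canonical coordinates.

### 5.3 Interactions local in space

For such interactions the vertices and $\Omega^2$ are polynomials in the momenta, and $M$ is independent of them. By (3.2) and the free equation, all equal-time derivatives of $\Delta$ are polynomials too. Every loop integrand in $H_I$ and $R$ is then a polynomial, and dimensional regularisation sets its integral to zero. This proves (v).

With inverse Laplacians in the vertices this last argument does not apply. Parts (i)–(iv) still hold, and (4.10) gives the ordering terms.

## 6 Explicit Hamiltonians

### 6.1 First-derivative interactions: all orders

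Let $V=V(\eta;\phi,v)$ with $v=\phi'$, and write $x=\eta_i-\eta_j$. The operator $P^{(2)}_{ij}=-\partial_{v_i}\cdot\Delta\,\partial_{v_j}$ vanishes at $x=0$, and $\sigma_s''=(s-1)\sigma_s'/x$. The contact lines therefore combine into

$$
\sigma_s'\big[P^{(1)}_{ij}+(s-1)P^{(2)}_{ij}/x\big].
$$

The bracket is smooth. By (3.2) it equals $\partial_{v_i}\cdot M^{-1}\partial_{v_j}$ at $x=s=0$.

By Lemma 1 the contact lines form a forest, whose limit is given in (A.2). That limit is a measure, so $\chi_r$ may be replaced by a step function. Each tree collapses to one vertex, and different trees are joined by ordinary time ordering. The result is the Dyson series of

$$
\boxed{\;H_I=-\sum_{n\ge1}\frac{\lambda^n}{n!}\sum_{\tau}\int_{-1}^{1}\prod_{e\in\tau}\frac{du_e}{2}\,
\cos\Big(\frac\hbar2\sum_{i<j}u_{ij}P_{ij}\Big)\prod_{(ij)\in\tau}\big(-\partial_{v_i}\cdot M^{-1}\partial_{v_j}\big)V_1\cdots V_n.\;} \tag{6.1}
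$$

Here $\tau$ runs over trees on $n$ labelled vertices, and $P_{ij}=\partial_{q_i}\cdot\partial_{p_j}-\partial_{p_i}\cdot\partial_{q_j}$. After differentiation, all vertices are evaluated at $\phi=q$ and $v=M^{-1}p$.

The number $u_{ij}$ is the $u_e$ of largest modulus on the path from $i$ to $j$, with its sign reversed if the path runs against the orientation of $e$. The exponential has become a cosine by the symmetry $u\to-u$. These weights are a signed version of those in the Brydges–Kennedy forest formula [22].

At $\hbar=0$, (6.1) is the tree expansion of the Legendre transform. Also $R=q$ exactly. Indeed, a contact line ending on $\bullet$ carries $\sigma_s'\Delta=s\,\sigma_s\Delta/x$, and so contributes zero in the limit.

For $V=-\int a\,\phi'^3$, all $P_{ij}$ act as zero. Then $H_I$ is exactly the classical interaction Hamiltonian,

$$
H_I=\int d^3x\Big(\lambda\frac{p^3}{a^5}+\frac{9\lambda^2p^4}{2a^8}+\dots\Big).
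$$

The agreement between the WFU and the canonical calculation found in [12] therefore holds for every correlator and at every loop order.

### 6.2 Arbitrary derivatives: second order

With two vertices, at most one contact line survives. Up to terms with several contact lines,

$$
\sigma_s^k\sigma_s^{(c)}=\frac{\partial^c(\sigma_s^{k+1})}{k+1}.
$$

For $c\geq1$ this tends to $2\delta^{(c-1)}/(k+1)$ if $k$ is even, and to zero if $k$ is odd. Hence

$$
W_{12}=e^{\mathrm{sgn}(x)X^{(0)}}+2\sum_{c\ge1}\delta^{(c-1)}(x)\,X^{(c)}\,\frac{\sinh X^{(0)}}{X^{(0)}}. \tag{6.2}
$$

The first term is the Dyson iteration of $-\lambda V$.

For the second term, note that $\chi_r\chi_r^{(l)}\to\frac12\partial_\eta^l\,\theta(\eta_0-\eta)$ when $l\ge1$. The binomial theorem then gives

$$
\iint\chi_r(\eta_1)\chi_r(\eta_2)\,\delta^{(j)}(x)f\;\longrightarrow\;\frac12\int^{\eta_0}d\eta\,\big[\partial_2^j+(-\partial_1)^j\big]f\Big|_{\eta_1=\eta_2=\eta}.
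$$

In our case the two terms are equal, by exchange of the vertices. For any $V$, and to all orders in $\hbar$, we find

$$
\boxed{\;H_I=-\lambda V+\frac{\lambda^2}{2}\sum_{c\ge1}\partial_2^{\,c-1}\Big[P^{(c)}_{12}\,\frac{\sin(\hbar P^{(0)}_{12}/2)}{\hbar P^{(0)}_{12}/2}\,V_1V_2\Big]_{\eta_1=\eta_2}+O(\lambda^3).\;} \tag{6.3}
$$

Taking one vertex in (6.2) to be $\bullet$ gives

$$
R=q-\lambda\sum_{c\ge1}\partial_2^{\,c-1}\big[P^{(c)}_{12}\,\phi_1V_2\big]_{\eta_1=\eta_2}+O(\lambda^2).
$$

If $V$ contains at most second derivatives, (3.2) reduces this to

$$
R=q+\lambda M^{-1}\frac{\partial V}{\partial\phi''}+O(\lambda^2). \tag{6.4}
$$

As a two-loop check, take one mode with $M=1$ and $\Omega=0$, and let $V=F'$ with $F=\phi^2\phi'$. The graphs with three lines sum to

$$
(i\hbar/2)^3\,\partial_1\partial_2\,(4|x|)=i\hbar^3\delta(x),
$$

which adds $\lambda^2\hbar^2/2$ to $H_I$. Independently, the expected boundary operator $e^{i\lambda\hat F/\hbar}$ has generator $-\lambda\hat F'+\frac{\lambda^2}{2i\hbar}[\hat F,\hat F']+\dots$. With $F=q^2p$ and $F'=2qp^2$, the $\hbar^2$ term of its symbol is again $\lambda^2\hbar^2/2$.

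### 6.3 The $\phi''^3$ interaction

Consider a massless field with $V=\int d^3x\,\phi''^3$. On free solutions, define

$$
A=\phi''=\nabla^2q-\frac{2a'}{a^3}\,p,\qquad B=3A^2 .
$$

The coefficient function in $P^{(c)}$ is the coefficient of $y^c$ in $(\partial_1+y)^2(\partial_2-y)^2\Delta$. In (6.3) we replace $y^c$ by $(\partial_2+d)^{c-1}$, where $\partial_{1,2}$ now act only on $\Delta$ and $d$ differentiates $B(\eta_2)$. The sum over $c\ge1$ is

$$
d^3+(2\partial_1+\partial_2)d^2+\partial_1^2\,d-\partial_1^2\partial_2 .
$$

Using (3.2) and the free equation, we obtain

$$
H_I=-\lambda\int d^3x\,A^3-\frac{\lambda^2}{2}\int d^3x\,B\Big[\Big(\frac{B'}{a^2}\Big)'+\frac{\nabla^2B}{a^2}\Big]+O(\lambda^3), \tag{6.5}
$$

$$
R=q+\frac{\lambda B}{a^2}+O(\lambda^2).
$$

Primes on $B$ follow the free evolution. We have omitted the term of order $\lambda^2\hbar^2$, which is independent of the field.

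In flat space, (6.5) can be checked by the usual field redefinition. Shifting $\phi$ to remove the terms proportional to the free equation leaves the on-shell Lagrangian $\lambda A^3+\frac12\lambda^2B(B''+\nabla^2B)$, as required.

Since $R\ne q$, the moments of $|\Psi|^2$ differ from the in-in correlators at finite time, already at first order.

### 6.4 The $\phi''(\nabla\phi')^2$ interaction

The difference cannot always be removed by a change of basis. For $V=\int d^3x\,\phi''(\nabla\phi')^2$, equation (6.4) gives $R=q+\lambda a^{-6}(\nabla p)^2+O(\lambda^2)$. Smearing with functions $f$ and $h$,

$$
[\hat R(f),\hat R(h)]=\frac{2i\hbar\lambda}{a^6}\int d^3x\,\nabla\hat p\cdot(h\nabla f-f\nabla h)+O(\lambda^2). \tag{6.6}
$$

This is nonzero, and $\hat\Phi$ is unitarily equivalent to $\hat R$. The equal-time fields therefore cannot be diagonalised together, and no wavefunction has them as its argument. Noncommuting coordinates of this kind are known in higher-derivative particle mechanics [23]. Here they show that the operator $R$ in (4.2) is unavoidable.

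## 7 Conclusions and Outlook

We have shown that the classical vertices, with an analytic regulator in time, define a finite and unitary wavefunction for interactions of any derivative order. The diagrams determine their own Hamiltonian, so neither a momentum integral nor a preliminary field redefinition is needed. In-in correlators follow from (4.2). For interactions local in space, in dimensional regularisation, both the Hamiltonian and the boundary field reduce to their classical expressions.

The $\hbar^2$ terms express the operator ordering that this regulator selects. Since $H_I=-\lambda V+O(\lambda^2)$, any other Hermitian ordering can be reached order by order by adding finite real terms to $V$.

Our results concern the time integrals, at fixed spatial cutoff and over a finite interval. The divergences of spatial momentum integrals still need renormalisation, including on the boundary [16], and the limits $\eta_i\to-\infty$ and $\eta_0\to0$ depend on the model. A natural next step is to evaluate (6.1) for the nonlocal vertices of single-field inflation, where analogues of the Christ–Lee terms [9] may survive.

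## Appendix A: Proof of Lemma 1

Let $e=(ij)$ run over the pairs joined by at least one line. Write $x_e=\eta_i-\eta_j$, let $n_e\ge1$ be the number of lines joining the pair, and set $\Pi=\prod_e\sigma_s(x_e)^{n_e}$.

For non-negative integers $b=(b_e)$, let $|b|=\sum_e b_e$. Let $\mathrm{rk}\,b$ be the rank of the linear forms $x_e$ with $b_e>0$. Define

$$
\Lambda_b=s^{\mathrm{rk}\,b}\;\Pi\prod_ex_e^{-b_e}.
$$

Since $\sigma_s^{(c)}=s(s-1)\cdots(s-c+1)\,\sigma_s/x^c$, we have

$$
w_\Gamma(s)=(\text{polynomial in }s)\times s^{\kappa}\Lambda_b. \tag{A.1}
$$

Here $b_e$ is the sum of the labels on $e$, and $\kappa$ is the number of contact lines minus $\mathrm{rk}\,b$. This is the number of independent cycles of contact lines. It is therefore enough to show that every $\Lambda_b$ has a finite limit.

Call $b$ *simple* if its support is a forest and all $b_e\le1$. We first treat simple $b$. We then show that every $\Lambda_b$ is a finite combination of derivatives of simple ones, with coefficients that are rational in $s$ and regular at $s=0$. The identities are derived for large $\mathrm{Re}\,s$, and they supply the continuation.

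**Step 1: simple $b$.** If the support is the forest $F$, then

$$
\Lambda_b=\prod_{e\in F}\sigma_s'(x_e)\prod_{\text{other lines}}\sigma_s(\eta_i-\eta_j).
$$

This is locally integrable for $\mathrm{Re}\,s>0$. Integrate it against a continuous function of compact support, with $s$ real. As coordinates, use one time in each tree of $F$ and the variables $u_e=\sigma_s(x_e)$ for $e\in F$.

As $s\to0^+$, points with some $|u_e|>1$ leave the support. For $|u_e|<1$, we have $x_e=\mathrm{sgn}(u_e)|u_e|^{1/s}\to0$.

Within a tree, $\eta_i-\eta_j$ is a signed sum of the $x_e$ along a path. For almost every $u$, the term with the largest $|u_e|$ dominates. Thus $\sigma_s(\eta_i-\eta_j)\to u_{ij}$, as defined below (6.1). For vertices in different trees, set $u_{ij}=\mathrm{sgn}(\eta_i-\eta_j)$. Dominated convergence gives

$$
\Lambda_b\longrightarrow\prod_{e\in F}\delta(x_e)\int_{-1}^1\prod_{e\in F}du_e\prod_{\text{other lines}}u_{ij}. \tag{A.2}
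$$

**Step 2: removing cycles.** Fix an ordering of the pairs. If the support of $b$ contains a cycle, let $e_0$ be its last pair. Multiply by $1=\sum\pm x_e/x_{e_0}$, where the sum is over the other pairs of the cycle.

Each term moves one unit of $b$ to a later pair, so repeating the operation must terminate. A pair can leave the support only when it lies on a cycle, so the rank is unchanged. Thus $\Lambda_b$ is an integer combination of terms supported on forests, with the same $|b|$ and the same rank.

**Step 3: lowering $|b|$.** We use induction on $|b|$. Let $b$ be supported on a forest, with $b_e\ge2$ for some $e$. Choose a constant vector field $D$ with $Dx_e=1$ and $Dx_f=0$ for the other pairs $f$ of the forest. Applying $D$ to $\Lambda_{b-1_e}$ gives

$$
(b_e-1-n_es)\,\Lambda_b=-D\Lambda_{b-1_e}+\sum_{f\notin\mathrm{supp}\,b}n_f\,(Dx_f)\;s^{\,1+\mathrm{rk}\,b-\mathrm{rk}\,b^f}\Lambda_{b^f}, \tag{A.3}
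$$

where $b^f=b-1_e+1_f$. The first term on the right is covered by the induction. Each remaining term either has the same rank as $b$ and a factor of $s$, or has rank higher by one.

Apply Step 2 to these terms. Then (A.3) becomes a finite linear system for the non-simple forest terms with the given $|b|$. Its sources are simple terms and derivatives of terms with smaller $|b|$.

At $s=0$, the matrix of this system is triangular when ordered by rank, with diagonal entries $b_e-1\ne0$. Its inverse is therefore rational in $s$ and regular at $s=0$. This completes the induction. ∎

In particular, $w_\Gamma$ is a finite sum of derivatives of the measures (A.2). It can be applied to functions with sufficiently many continuous derivatives, such as $\chi_r$ for large $\mathrm{Re}\,r$.

## Appendix B: Proof of Lemma 2

Apply $w_\Gamma$ to $\prod_i\chi_r(\eta_i)$ times a test function. Move the derivatives off the measures (A.2), integrate out the delta functions, and order the remaining times. In terms of $y=\eta_0-\eta$, the result is a finite sum of integrals

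$$
\int_{0<y_1<\dots<y_k}d^ky\;g(y)\prod_{j=1}^kc_j(r)\,y_j^{m_jr-l_j}. \tag{B.1}
$$

Here $g$ is smooth with compact support, and $m_j\ge1$ and $l_j\ge0$ are integers. Each $c_j$ is rational and regular at $r=0$. Moreover,

$$
l_j>0\quad\Longrightarrow\quad c_j(0)=0, \tag{B.2}
$$

because every differentiated $\chi_r$ supplies a factor of $r$.

We show that all such integrals are regular at $r=0$, by induction on $\sum_jl_j$. If all $l_j$ vanish, the integral converges and is analytic near $r=0$.

Otherwise, choose $j$ with $l_j>0$ and write

$$
c_j\,y^{m_jr-l_j}=\partial_y\big(\tilde c_j\,y^{m_jr-l_j+1}\big),\qquad \tilde c_j=\frac{c_j}{m_jr-l_j+1}.
$$

By (B.2), $\tilde c_j$ is regular at $r=0$, and it vanishes there if $l_j>1$.

Now integrate by parts in $y_j$. The endpoints at zero and infinity give nothing for large $\mathrm{Re}\,r$. An endpoint at $y_{j\pm1}$ merges two factors into one, which again satisfies (B.2). The remaining term has a derivative on $g$. Every term is of the form (B.1), satisfies (B.2), and has $\sum_jl_j$ smaller by one. ∎
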